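\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\BMO{{\rm BMO}}
\def\CMO{{\rm CMO}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\Q{{\mathcal Q}}
\def\K{{\mathcal K}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title{Endpoint compactness without kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize compactness from $L^\infty(\R^n)$ into $\CMO(\R^n)$ for $L^2$-bounded operators which need not have a kernel. The $T(1)$ criterion holds when the images of atoms have $L^1$ tails of order $(\log\log A)^{-\gamma}$ at relative distance $A$, for some $\gamma>1/2$. It fails for $\gamma=1/2$, and we find the exact integral condition on the tails. We also compute the essential norm, and deduce that such an operator is compact as soon as its range lies in $\CMO(\R^n)$.
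\end{abstract}

\maketitle

\section{Introduction}

In \cite{V}, Villarroya described the compact Calder\'on-Zygmund operators on $L^p(\R)$ by three properties: a vanishing condition on the kernel, weak compactness, and $T(1),T^*(1)\in\CMO$. Perfekt, Pott and Villarroya \cite{PPV} showed that the same properties characterize compactness from $L^\infty(\R)$ into $\CMO(\R)$. Mitkovski and Stockdale \cite{MS} later removed the vanishing condition from the $L^2$ theorem, and there are now endpoint results at $L^1$ \cite{OV}, for bilinear operators \cite{CLSY} and in two parameters \cite{SW}. These works deal with H\"older continuous kernels. J.~Li \cite{JLi} proved a bilinear compactness theorem under a $\log^{1/2}$-Dini condition, and K.~Li \cite{KLi} recently proved the $T(1)$ theorem for boundedness under the Dini condition. Boundedness of operators without kernels, but with $L^2$ off-diagonal estimates, is treated in \cite{B,FK}.

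Here we improve the theorem of \cite{PPV} in two directions. First, we replace all assumptions on the kernel by the decay of one function $\omega_T(A)$, the largest $L^1$ mass that the image of an atom under $T^*$ can have at relative distance $A$. Endpoint compactness forces $\omega_T(A)\to0$, and it is natural to ask whether this necessary condition, for $T$ and $T^*$, already supports the $T(1)$ criterion. It does not, but very little more is needed. The criterion is valid for all operators with $\omega_T,\omega_{T^*}\le\phi$ if and only if
\begin{equation}\label{threshold}
\int_1^\infty \phi(\exp\exp t^2)\,dt<\infty
\end{equation}
(Theorems \ref{main} and \ref{sharp}). The positive result also covers all Dini kernels. Its proof rests on a decomposition of the bilinear form according to the amplitude of two martingales, Proposition \ref{local}.

Second, we show that the inclusion $T(L^\infty)\subset\CMO$ by itself implies compactness. In fact, whenever $\omega_T(A)\to0$, the essential norm of $T$ equals the distance to $\CMO$ of a single function $Tf$ with $\|f\|_\infty\le1$ (Theorem \ref{essential}).

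Section 2 contains the definitions and the statements. In Section 3 we prove the positive results, and in Section 4 we construct the operators which show that \eqref{threshold} cannot be relaxed.

\section{Definitions and statement of the main results}

\subsection{Definitions and notation}
Cubes $Q\subset\R^n$ have sides parallel to the axes, centre $c_Q$ and side length $\ell(Q)$, and $AQ$ is the concentric dilate. We identify $Q$ with $(c_Q,\ell(Q))\in\R^n\times(0,\infty)$, and write $Q\to\infty$ when $Q$ leaves every compact family of cubes. Inclusions need not be strict. We put $\langle f,g\rangle=\int fg$, and $T^*$ is the transpose of $T$. Throughout, $T$ is a bounded operator on $L^2(\R^n)$, of norm $\|T\|$.

Let $b_Q$ be the average of $b$ on $Q$, and
$$
\osc(b,Q)=\Big(\frac1{|Q|}\int_Q|b-b_Q|^2\Big)^{1/2},\qquad \|b\|_{\BMO}=\sup_Q\osc(b,Q).
$$
An \emph{atom on $Q$} is a function $a$ supported in $Q$ with $\int a=0$ and $\|a\|_2\le|Q|^{-1/2}$. Thus $\osc(b,Q)=\sup_a|\langle b,a\rangle|$, where $\sup_a$ always runs over the atoms on $Q$. For disjoint cubes $R\subset S$ we have
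\begin{equation}\label{super}
\sum_R|R|\osc(b,R)^2\le|S|\osc(b,S)^2 .
\end{equation}

\begin{definition}
For $1\le A<B\le\infty$, let
$$
\omega_T(A,B)=\sup_Q\sup_a\int_{BQ\setminus AQ}|T^*a|,\qquad \omega_T(A)=\omega_T(A,\infty),
$$
and let $\kappa_T(Q)=\sup_a\|T^*a\|_1$.
\end{definition}

Since $\int_{AQ}|T^*a|\le A^{n/2}\|T\|$, the function $\omega_T$ is finite if and only if $\kappa_T$ is bounded. This is the same as $\|Tf\|_{\BMO}\le C\|f\|_\infty$ for compactly supported $f$. In that case $T:L^\infty\to\BMO$ is defined as usual by $\langle Tf,a\rangle=\langle f,T^*a\rangle$. We then have $\kappa_T(Q)=\sup_{\|f\|_\infty\le1}\osc(Tf,Q)$, and $\osc(Tf,Q)\le\omega_T(A,B)$ whenever $|f|\le1_{BQ\setminus AQ}$.

\begin{definition}\label{admissible}
Let $A_s=2^{2^s}$. We call $T$ \emph{admissible} if there are integers $0=s_0<s_1<\cdots$ such that
$$
\sum_{i\ge0}(s_{i+1}-s_i)^{1/2}\,\omega_T(A_{s_i},A_{s_{i+1}})<\infty .
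$$
\end{definition}

Admissibility implies $\omega_T(A)\to0$.

\begin{remark}\label{examples}
1) For non-increasing $\phi$, condition \eqref{threshold} is equivalent to $\sum_l2^{l/2}\phi(A_{2^l})<\infty$. So $T$ is admissible if $\omega_T$ satisfies \eqref{threshold}: take $s_i=2^{i-1}$ for $i\ge1$.

2) Suppose that $T$ has a kernel with
$$
|K(x,y)-K(x',y)|\le\rho\Big(\frac{|x-x'|}{|x-y|}\Big)|x-y|^{-n}\quad\text{for }2|x-x'|\le|x-y|,
$$
where $\rho$ is increasing and $\int_0^1\rho(t)\,dt/t<\infty$. Then $\omega_T(A,B)\lesssim\int_{c/B}^{C/A}\rho(t)\,dt/t$ for large $A$, and $T$ is admissible with $s_i=i$.

3) An admissible operator need not have a kernel. Let $\chi\in C_c^\infty$ equal $1$ on a large ball, and let $T^*$ be convolution with $k=\chi\sum_{m\ge1}m^{-1/2}e^{i4^mx_1}$. Then $\hat k$ is bounded, but $k$ is not a measure away from the origin, because the lacunary coefficients are not in $\ell^2$. For large $A$ and an atom $a$ on $Q$, the function $k*a$ lives in $AQ$ unless $\ell(Q)\lesssim1/A$. In that case, with $\mathbf e=(1,0,\dots,0)$,
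$$
\|k*a\|_1\lesssim\int|\hat\chi(\xi)|\Big(\sum_m\frac{|\hat a(4^m\mathbf e+\xi)|^2}m\Big)^{1/2}d\xi\lesssim(\log A)^{-1/2}.
$$
Here we used $|\hat a(\xi)|\lesssim|\xi|\ell(Q)$, the inequality \eqref{lacunary} below, and its dual.
\end{remark}

\begin{definition}
Let $U_Q\varphi(x)=|Q|^{-1/2}\varphi((x-c_Q)/\ell(Q))$. We say that $T$ satisfies the \emph{weak compactness condition} if $\langle TU_Q\varphi,U_Q\psi\rangle\to0$ as $Q\to\infty$, for all $\varphi,\psi\in C_c^\infty$.
\end{definition}

Equivalently, $T_Q=U_Q^{-1}TU_Q\to0$ in the weak operator topology. The condition of the same name in \cite{PPV} implies this one.

\subsection{The space $\CMO(\R^n)$ and its compact subsets}
The space $\CMO$ is the closure of $C_0(\R^n)$ in $\BMO$. By \cite{U} and the John-Nirenberg inequality, $b\in\BMO$ belongs to $\CMO$ if and only if $\osc(b,Q)\to0$ as $Q\to\infty$.

Fix a real orthonormal basis of compactly supported $C^1$ wavelets $\psi_I$, with $2^n-1$ of them for each dyadic cube $I$. In analogy with the lagom projections of \cite{V,PPV}, let $P_M$ be the projection onto the wavelets with $2^{-M}\le\ell(I)\le2^M$ and $I\subset[-4^M,4^M]^n$. We recall from \cite{M} that the $P_M$ are uniformly bounded on $\BMO$ and on each $L^p$, $1<p<\infty$. Moreover, $|\langle b,\psi_I\rangle|\lesssim|I|^{1/2}\|b\|_{\BMO}$, and the wavelet series of $b\in\BMO$ converges to $b$ when paired with an atom.

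The next lemma is a uniform version of a distance formula of the type found in \cite{P1}. The averaging in its proof follows an idea of \cite{ABJS}.

\begin{lemma}\label{approx}
Let $\mathcal B\subset\BMO$ be bounded, and
$$
\kappa=\limsup_{Q\to\infty}\,\sup_{b\in\mathcal B}\osc(b,Q).
$$
For every $\epsilon>0$ there is a convex combination $\mathsf P$ of the $P_M$ with $\|b-\mathsf Pb\|_{\BMO}\le\kappa+\epsilon$ for all $b\in\mathcal B$. In particular, $\mathcal B$ is a relatively compact subset of $\CMO$ if and only if $\kappa=0$.
\end{lemma}

\begin{proof}
We claim that for each compact family $\K$ of cubes,
\begin{equation}\label{claim}
\limsup_{M\to\infty}\ \sup_{Q\in\K,\,b\in\mathcal B}\osc(b-P_Mb,Q)\le\kappa .
\end{equation}
Given $\delta>0$, there are finitely many cubes such that each $Q\in\K$ lies in one of them of measure at most $(1+\delta)|Q|$. So it suffices to treat a single $Q$.

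Let $Q'=(1+\delta)Q$ and normalize $b_{Q'}=0$. Cut $Q'$ into congruent cubes on which all $b\in\mathcal B$ have oscillation at most $\kappa+\delta$. Then $b1_{Q'}=b'+b''$, where $b'$ is the average of $b$ on each of these cubes and $\|b''\|_2\le(\kappa+\delta)|Q'|^{1/2}$.

Let $a$ be an atom on $Q$. For large $M$, the pairing $\langle b-P_Mb,a\rangle$ is the sum of $\langle b,\psi_I\rangle\langle\psi_I,a\rangle$ over $\ell(I)>2^M$ and over $\ell(I)<2^{-M}$. The first part is $O(2^{-M}\ell(Q))$. The second involves only wavelets supported in $Q'$, so it is at most
$$
|Q|^{-1/2}\Big(\|b''\|_2+\Big(\sum_{\ell(I)<2^{-M}}|\langle b',\psi_I\rangle|^2\Big)^{1/2}\Big).
$$
The last sum tends to zero uniformly, as the $b'$ form a bounded set in a finite-dimensional subspace of $L^2$. Letting $\delta\to0$ gives \eqref{claim}.

Now choose a compact $\K_1$ outside which $\osc(b,Q)\le\kappa+\epsilon$ for all $b\in\mathcal B$. Given $\K_j$, choose $M_j$ with $\osc(b-P_{M_j}b,Q)\le\kappa+\epsilon$ on $\K_j$. Then choose a compact $\K_{j+1}\supset\K_j$ outside which $\osc(P_{M_j}b,Q)\le\epsilon$. We get $\osc(b-P_{M_j}b,Q)\le\kappa+2\epsilon$ unless $Q\in\K_{j+1}\setminus\K_j$, which happens for at most one $j$. Hence $\mathsf P=m^{-1}\sum_{j\le m}P_{M_j}$ gives the bound $\kappa+2\epsilon+O(1/m)$.

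If $\kappa=0$, relative compactness follows because $\mathsf P$ has finite rank and range in $\CMO$. The converse follows by taking finite nets.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Let $T$ be bounded on $L^2(\R^n)$, and let $T$ and $T^*$ be admissible. The following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is compact from $L^\infty$ into $\CMO$;
\item[(b)] $T(L^\infty)\subset\CMO$;
\item[(c)] $T$ is compact on $L^2$;
\item[(d)] $T$ satisfies the weak compactness condition and $T(1),T^*(1)\in\CMO$.
\end{enumerate}
If moreover $\sum_s2^s\omega_T(A_s,A_{s+1})<\infty$, then $T$ extends to a compact operator from $\BMO$ into $\CMO$ if and only if {\rm (d)} holds and $T(1)=0$.
\end{theorem}

For $n=1$ and a standard H\"older kernel, the theorem of \cite{PPV} states that (a) is equivalent to (d) together with the vanishing condition on the kernel. It adds compactness on $\BMO$ when $T(1)=T^*(1)=0$. In that setting either side of the equivalence implies $L^2$-boundedness, by \cite{J} and \cite{DJ} respectively, and the vanishing condition follows from (c) by \cite{V}. Since $\omega_T(A)\lesssim A^{-\delta}$ for such kernels, Theorem \ref{main} contains that result.

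By Remark \ref{examples}, Theorem \ref{main} applies when $\omega_T,\omega_{T^*}\le\phi$ and \eqref{threshold} holds. This is optimal.

\begin{theorem}\label{sharp}
Let $\phi:[1,\infty)\to(0,\infty)$ be non-increasing, with $\phi(A)\ge A^{-1/4}$, and suppose that \eqref{threshold} fails. Then there is a self-adjoint operator $T$ on $L^2(\R^n)$ such that
$$
\omega_T=\omega_{T^*}\le\phi,\qquad\omega_T(A)\to0,\qquad T(1)=T^*(1)=0,
$$
which satisfies the weak compactness condition but none of {\rm (a), (b), (c)}.
\end{theorem}

The lower bound on $\phi$ is a normalization: adding $A^{-1/4}$ to $\phi$ does not affect \eqref{threshold}.

The last result needs no rate of decay and no hypothesis on $\omega_{T^*}$. We write $\|T\|_e$ for the distance from $T:L^\infty\to\BMO$ to the compact operators.

\begin{theorem}\label{essential}
Let $T$ be bounded on $L^2(\R^n)$, with $\omega_T$ finite.

{\rm i)} If $\omega_T(A)\to0$, then
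$$
\|T\|_e=\max_{\|f\|_\infty\le1}\dist(Tf,\CMO)=\limsup_{Q\to\infty}\kappa_T(Q).
$$
If this number is positive, then for every $\epsilon>0$ there is a subspace of $L^\infty$ isometric to $\ell^\infty$ on which $\|Tf\|_{\BMO}\ge(\|T\|_e-\epsilon)\|f\|_\infty$.

{\rm ii)} $T$ is compact from $L^\infty$ into $\CMO$ if and only if $\omega_T(A)\to0$ and $T(L^\infty)\subset\CMO$.
\end{theorem}

In case i), therefore, $T$ is compact as soon as it is strictly singular, or weakly compact in the Banach space sense. Similar phenomena are known for Hankel, composition and Volterra operators on analytic $\BMO$; see \cite{Pa,P2}.

\section{Endpoint estimates}

\subsection{Necessity of the hypotheses}

\begin{proposition}\label{necessity}
If $\omega_T(A)$ and $\omega_{T^*}(A)$ tend to zero, then {\rm (a)} implies {\rm (c)}, and {\rm (c)} implies {\rm (d)}.
\end{proposition}

\begin{proof}
We use the interpolation inequality of \cite{FS},
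$$
\|U\|_{L^4\to L^4}^2\lesssim\|U\|_{L^2\to L^2}\|U\|_{L^\infty\to\BMO}.
$$
Applied to $T^*$, it shows that $T$ is bounded on $L^{4/3}$. Under (a), Lemma \ref{approx} gives operators $T-\mathsf PT$ of arbitrarily small norm from $L^\infty$ to $\BMO$, uniformly bounded on $L^2$ and $L^{4/3}$. They are small on $L^4$, and so also on $L^2$ by the Riesz-Thorin theorem. This proves (c).

Assume (c). Since $U_Q\varphi\to0$ weakly, $\|TU_Q\varphi\|_2\to0$ for every $\varphi\in L^2$. This gives the weak compactness condition, and also
$$
\osc(T(1),Q)\le|Q|^{-1/2}\|T1_{AQ}\|_2+\omega_T(A)\longrightarrow\omega_T(A)\qquad(Q\to\infty).
$$
Hence $T(1)\in\CMO$. The same argument applies to $T^*$.
\end{proof}

\subsection{The essential norm}

\begin{proof}[Proof of Theorem \ref{essential}]
i) Let $\kappa=\limsup_{Q\to\infty}\kappa_T(Q)$. By Lemma \ref{approx}, we have $\|T\|_e\le\kappa$ and $\dist(Tf,\CMO)\le\kappa\|f\|_\infty$. So we may assume $\kappa>0$. Choose atoms $a_k$ on cubes $Q_k\to\infty$ such that $h_k=T^*a_k$ satisfies $\|h_k\|_1\to\kappa$.

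After passing to a subsequence, there are two cases. Either $\ell(Q_k)\to\infty$, and then $\|h_k\|_2\to0$. Or $|E\cap AQ_k|\to0$ for every bounded set $E$ and every $A$, while $\int_{(AQ_k)^c}|h_k|\le\omega_T(A)$. In both cases $h_k\to0$ locally in measure, so we may assume that $h_k\to0$ almost everywhere.

We now use a gliding hump argument. Let $0<\epsilon<\kappa/2$. By dominated convergence, a further subsequence satisfies
$$
\|h_k\|_1\ge\kappa-\epsilon2^{-k},\qquad\int\min(|h_j|,|h_k|)\le\epsilon2^{-j-k}\qquad(j,k\ge1,\ j\ne k).
$$
The sets $E_k=\{|h_k|>|h_j|\text{ for all }j\ne k\}$ are disjoint, and $\int_{E_k^c}|h_k|\le\epsilon2^{-k}$. Hence $c\mapsto f_c=\sum_kc_k1_{E_k}|h_k|/h_k$ is an isometry of $\ell^\infty$ into $L^\infty$, and
$$
|\langle Tf_c,a_k\rangle|=|\langle f_c,h_k\rangle|\ge\kappa|c_k|-3\epsilon2^{-k}\|c\|_\infty .
$$
So $T$ is bounded below by $\kappa-2\epsilon$ on this subspace. No compact operator is bounded below there, and therefore $\|T\|_e\ge\kappa-2\epsilon$. Finally, $\langle b,a_k\rangle\to0$ for $b\in\CMO$, so the choice $c=(1,1,\dots)$ gives $\dist(Tf_c,\CMO)\ge\kappa$.

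ii) Sufficiency follows from i). Suppose that $T$ is compact into $\CMO$, but $\omega_T(A)>\epsilon>0$ for all $A$. Then there are cubes $Q_k$ and functions $|f_k|\le1_{(kQ_k)^c}$ with $\osc(Tf_k,Q_k)>\epsilon$. Along a subsequence, $Tf_k\to b\in\CMO$ and $\osc(b,Q_k)>\epsilon/2$, so these $Q_k$ stay in a compact family. Then $f_k\to0$ pointwise, and $\langle b,a\rangle=\lim\langle f_k,T^*a\rangle=0$ for every atom $a$. This is a contradiction.
\end{proof}

\subsection{Stopping cubes for a pair of martingales}\label{stopping}
Fix a cube $Q_0$, and let $\D$ consist of its dyadic subcubes of generations $0,\dots,J$. Let $f,g$ be real functions with $|f|,|g|\le1_{Q_0}$, constant on the cubes of generation $J$, and put $u=(f,g)$. In this subsection and the next, all cubes belong to $\D$ and implicit constants depend only on $n$.

We write $S^{(k)}$ for the $k$-th ancestor of $S$, and $[S,Q]$ for the chain of cubes $S'$ with $S\subset S'\subset Q$. The martingale difference $\Delta_Su$ equals $u_P-u_S$ on each child $P$ of $S$, and vanishes elsewhere. Let $d_S$ be the maximum of $|u_P-u_S|$ over the children $P$ of $S$ and the cubes $P\subset7S$ of the same generation as $S$.

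\begin{lemma}\label{carleson}
We have $\sum_Sd_S^2|S|\lesssim|Q_0|$.
\end{lemma}

\begin{proof}
For the children this is orthogonality. For $P\subset7S$ of the same generation, $u_P-u_S=\sum_{k\ge0}(v_{P^{(k)}}-v_{S^{(k)}})$, where $v_H=u_H-u_{H^{(1)}}$. The $k$-th term vanishes unless $P^{(k)}\ne S^{(k)}$. In that case $P$ and $S$ lie in boundary layers of these ancestors, of relative measure $O(2^{-k})$. So the squares of the $k$-th terms, weighted by $|S|$, add up to $O(2^{-k}\sum_H|v_H|^2|H|)=O(2^{-k}|Q_0|)$. Minkowski's inequality finishes the proof.
\end{proof}

From now on $\lambda$ runs over $8^{\mathbb Z}$. We define a family $\F_\lambda$ of stopping cubes as follows. It contains $Q_0$, and the $\F_\lambda$-children of $F\in\F_\lambda$ are the maximal cubes $R\subset F$ with $|u_R-u_F|>\lambda$. We denote by $F'$ the $\F_\lambda$-parent of $F\neq Q_0$, and by $\pi_\lambda S$ the smallest cube of $\F_\lambda$ containing $S$.

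\begin{definition}
A cube $S\subset Q$ is \emph{$\lambda$-close} to $Q$ if $d_{S'}\le\lambda$ for all $S'\in[S,Q]$, and $[S,Q]$ contains at most two cubes of $\F_\lambda$. For $F\in\F_\lambda\setminus\{Q_0\}$, we put
$$
\Q(\lambda,F)=\{Q\supset F':F\text{ is $\lambda$-close to }Q\}.
$$
\end{definition}

\begin{lemma}\label{close}
Let $S$ be $\lambda$-close to $Q$. Then $|u_{S'}-u_{S''}|\le6\lambda$ for $S',S''\in[S,Q]$. The chain $[S,Q]$ contains at most one cube of $\F_{8\lambda}$, and so $S$ is $8\lambda$-close to $Q$.

Moreover, for any $R\subset Q$, the sum of $\Delta_Su$ over all $S\subset R$ which are $\lambda$-close to $Q$ is bounded by $7\lambda$.
\end{lemma}

\begin{proof}
We always have $|u_{S'}-u_{\pi_\lambda S'}|\le\lambda$. The cubes $\pi_\lambda S'$ and $\pi_\lambda S''$ are at most two steps apart in $\F_\lambda$. In each step, from $F'$ to $F$, the cube $F^{(1)}$ belongs to the chain, so $|u_F-u_{F'}|\le2\lambda$. This gives the bound $6\lambda$, which rules out two consecutive cubes of $\F_{8\lambda}$.

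At each point, the sum in the last statement is empty or telescopes to $u_P-u_R$, where $P$ is a child of a cube that is $\lambda$-close to $Q$, or is itself such a cube.
\end{proof}

When $d_S>0$, there is thus a least $\lambda$ for which $S$ is $\lambda$-close to $Q$, and all larger values have the same property. We denote the least value by $\lambda(Q,S)$.

For an $\F_\lambda$-child $R$ of $F$, let $C(R)=\sum_{R\subsetneq S\subset F}d_S^2$. The following estimate comes from the exponential martingale argument of \cite{CWW}.

\begin{lemma}\label{variance}
Summing over the $\F_\lambda$-children of $F\in\F_\lambda$, we have $\sum_R|R|\,\lambda^2/C(R)\lesssim|F|$.
\end{lemma}

\begin{proof}
For real $t$, the average of $e^{t\Delta_Sf}$ on $S$ is at most $\cosh(td_S)\le e^{t^2d_S^2/2}$. Iterating,
$$
\sum_R|R|\exp\big(t(f_R-f_F)-t^2C(R)/2\big)\le|F|,
$$
and likewise for $g$. One of $|f_R-f_F|$, $|g_R-g_F|$ exceeds $\lambda/\sqrt2$. Taking $t=\pm(\sqrt2\delta\lambda)^{-1}$, we see that the cubes with $C(R)\le\delta\lambda^2$ have total measure at most $4e^{-1/(4\delta)}|F|$. Now sum over $\delta=2^{-k}$, $k\ge0$.
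\end{proof}

The next lemma counts stopping cubes for all $\lambda$ at once.

\begin{lemma}\label{counting}
Let $N\ge2$ be even.

{\rm i)} $\sum\lambda^2|F|\lesssim|Q_0|$, the sum running over all pairs $(\lambda,F)$ such that $F^{(k)}\in\Q(\lambda,F)$ for some $N/2\le k<N$.

{\rm ii)} $\sum\lambda^2|S|\lesssim|Q_0|$, the sum running over all pairs $(\lambda,S)$ such that $F=\pi_\lambda S$ equals $S^{(N)}$, and $F'$ exists and is at most $N$ generations above $F$.
\end{lemma}

\begin{proof}
Let $u_j$ be the conditional expectation of $u$ on generation $j$, with $u_j=u_0$ for $j<0$ and $u_j=u$ for $j>J$. For $l\ge0$, put
$$
U_l=\max_{(l-1)N\le j\le(l+1)N}|u_j-u_{(l-1)N}|.
$$
Doob's inequality and orthogonality give $\sum_l\|U_l\|_2^2\lesssim|Q_0|$.

Fix $x$, and consider the pairs in i) with $x\in F$, or those in ii) with $x\in S$. If the generation of $F$ lies in $(lN,(l+1)N]$, then $\lambda<|u_F-u_{F'}|\le2U_l(x)$. For given $\lambda$ and $l$ there are at most four such pairs. Indeed, in i), three such cubes within $N/2$ consecutive generations would all belong to the chain $[F,F^{(k)}]$ of the smallest one. In ii), two such cubes $F$ are more than $N$ generations apart. Summing the geometric series in $\lambda$, we get $\sum\lambda^2\lesssim\sum_lU_l(x)^2$, and it remains to integrate in $x$.
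\end{proof}

\subsection{A local estimate}
We measure $T$ near a cube $Q$ by
$$
\tau(Q)=\max_{U\in\{T,T^*\}}\Big(|Q|^{-1/2}\|U1_Q\|_{L^2(7Q)}+\sup_a\int_{(3Q)^c}|Ua|\Big).
$$
For admissible $T$, with $(s_i)$ as in Definition \ref{admissible}, let
$$
\eta_T(\epsilon)=\epsilon+\sum_i(s_{i+1}-s_i)^{1/2}\min\big(\epsilon,\omega_T(A_{s_i},A_{s_{i+1}})\big).
$$
By dominated convergence, $\eta_T(\epsilon)\to0$ as $\epsilon\to0$.

\begin{proposition}\label{local}
Let $T$ and $T^*$ be admissible, and let $\tau(Q)\le\epsilon$ for every dyadic subcube $Q$ of $Q_0$. Then, for all $|f|,|g|\le1_{Q_0}$,
$$
|\langle Tf,g\rangle|\le C_n\big(\eta_T(\epsilon)+\eta_{T^*}(\epsilon)\big)|Q_0| .
$$
\end{proposition}

\begin{proof}
By linearity and continuity on $L^2$, we may take $f,g$ as in Subsection \ref{stopping}.

\smallskip
1) \emph{Reduction to separated cubes.} We begin with an expansion in the spirit of \cite{BCR,F}. For cubes of the same generation, write $P\approx Q$ if their closures meet, and $P\sim Q$ if $P\not\approx Q$ but $P^{(1)}\approx Q^{(1)}$. Let
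$$
W(Q)=\bigcup_{P\sim Q}P=Q_0\cap(3Q^{(1)}\setminus3Q),\qquad W(Q_0)=\emptyset.
$$
For each $S$, the cubes $P\approx S$ and the sets $W(Q)$, $Q\supset S$, partition $Q_0$. Also
\begin{equation}\label{annulus}
W(S^{(k)})\subset2^{k+3}S\setminus(2^{k+1}S\cup3S).
\end{equation}

Put $f^P=(f-f_P)1_P=\sum_{S\subset P}\Delta_Sf$, and similarly for $g$. The quantity
\begin{align*}
D(P,Q)&=\langle T(f1_P),g1_Q\rangle-f_Pg_Q\langle T1_P,1_Q\rangle\\
&=\langle Tf^P,g^Q\rangle+f_P\langle T1_P,g^Q\rangle+g_Q\langle Tf^P,1_Q\rangle
\end{align*}
vanishes in generation $J$. In earlier generations, it equals the sum of $D$ over the pairs of children of $P$ and $Q$, plus
$$
E(P,Q)=\langle T\Delta_Pf,\Delta_Qg\rangle+f_P\langle T1_P,\Delta_Qg\rangle+g_Q\langle T\Delta_Pf,1_Q\rangle .
$$
Starting from $(Q_0,Q_0)$ and expanding every pair $P\approx Q$, we obtain
$$
\langle Tf,g\rangle=f_{Q_0}g_{Q_0}\langle T1_{Q_0},1_{Q_0}\rangle+\sum_{P\approx Q}E(P,Q)+\sum_{P\sim Q}D(P,Q).
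$$
The first term is $O(\epsilon|Q_0|)$. So is the sum of the terms $\langle T\Delta_Pf,\Delta_Qg\rangle=O(\epsilon d_Pd_Q|Q|)$, by Lemma \ref{carleson}.

The terms of $E$ and $D$ with a factor $f_P$ add up to
$$
\sum_S\Big(\sum_{P\approx S}+\sum_{Q\supset S}\sum_{P\sim Q}\Big)f_P\langle T1_P,\Delta_Sg\rangle .
$$
Write $f_P=f_S+(f_P-f_S)$. The part with $f_S$ is $\langle T1_{Q_0},\sum_Sf_S\Delta_Sg\rangle$, which is at most $\epsilon|Q_0|$ in modulus. The part with $f_P-f_S$ and $P\approx S$ is $O(\epsilon\sum_Sd_S^2|S|)$. The terms with a factor $g_Q$ are treated symmetrically.

Finally, expand $\langle Tf^P,g^Q\rangle$ into the terms $\langle T\Delta_{S'}f,\Delta_Sg\rangle$, and separate them according to whether $\lambda(P,S')\le\lambda(Q,S)$ or not. Cubes with $d_S=0$ contribute nothing and are omitted. Let $f^{P,\lambda}$ be the sum of $\Delta_{S'}f$ over the cubes $\lambda$-close to $P$. Up to $O(\epsilon|Q_0|)$, we are left with
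$$
\Sigma=\sum_{S\subset Q}\sum_{P\sim Q}\big\langle T\big(f^{P,\lambda(Q,S)}+(f_P-f_S)1_P\big),\Delta_Sg\big\rangle
$$
and a second sum of the same form. In that sum $T^*$ replaces $T$, the roles of $f$ and $g$ are exchanged, and the truncation is at $\lambda(Q,S)/8$. Of the truncations we only use the bound $|f^{P,\lambda}|\le7\lambda1_P$ from Lemma \ref{close}, so one argument covers both sums. We prove that $|\Sigma|\lesssim\eta_T(\epsilon)|Q_0|$.

\smallskip
2) \emph{Grouping by amplitude.} Fix $\lambda$, and consider the pairs with $\lambda(Q,S)=8\lambda$. Let $R$ be the largest cube of $[S,Q]$ that is not $\lambda$-close to $Q$. There are two cases.
\begin{enumerate}
\item[(I)] $\lambda<d_R\le8\lambda$, and either $Q=R$ or $R^{(1)}$ is $\lambda$-close to $Q$. We put $G=R$.
\item[(II)] $d_R\le\lambda$, and $R$ is the third cube of $\F_\lambda$ in the chain. Let $F$ be its $\F_\lambda$-parent. This case occurs exactly when $Q\in\Q(\lambda,F)$ and $R\in\mathcal R(\lambda,F)$, the set of $\F_\lambda$-children $R$ of $F$ with $d\le\lambda$ on $[R,F]$. We put $G=F$.
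\end{enumerate}
In each case, the set of possible $Q$ depends only on $\lambda$ and $G$. Divide it into three classes $\mathcal C$, according to the number of cubes of $\F_{8\lambda}$ in $[G,Q]$. For a given $R$, the family $\mathcal T$ of cubes $S\subset R$ that are $8\lambda$-close to $Q$ is the same for all $Q\in\mathcal C$. The corresponding part of $\Sigma$ is therefore
$$
\Big\langle T\psi_1,\sum_{S\in\mathcal T}\Delta_Sg\Big\rangle+\Big\langle T\psi_2,\sum_{S\in\mathcal T}(f_G-f_S)\Delta_Sg\Big\rangle,
$$
where
$$
\psi_1=\sum_{Q\in\mathcal C}\sum_{P\sim Q}\big(f^{P,8\lambda}+(f_P-f_G)1_P\big),\qquad\psi_2=\sum_{Q\in\mathcal C}1_{W(Q)}\le1 .
$$
By Lemma \ref{close}, we have $|\psi_1|\lesssim\lambda\psi_2$. By the same lemma and orthogonality, the two sums over $\mathcal T$ have $L^2$ norms $O(\lambda|R|^{1/2})$ and $O(\lambda^2|R|^{1/2})$. They are supported in $R$ and have mean zero. So this part of $\Sigma$ is bounded by a constant times
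$$
\lambda^2|R|\big(\osc(T(\psi_1/\lambda),R)+\osc(T\psi_2,R)\big).
$$

In case (I), both oscillations are $O(\epsilon)$, since $\psi_1$ and $\psi_2$ vanish on $3R$. As $R$ determines $\lambda$, the total is $O(\epsilon\sum_Rd_R^2|R|)=O(\epsilon|Q_0|)$.

In case (II), $\psi_1$ and $\psi_2$ do not depend on $R\in\mathcal R(\lambda,F)$. It remains to bound six sums of the form
$$
\Sigma'=\sum_{\lambda,F}\ \sum_{R\in\mathcal R(\lambda,F)}\lambda^2|R|\osc(T\psi_{\lambda,F},R),\qquad|\psi_{\lambda,F}|\le\sum_{Q\in\Q(\lambda,F)}1_{W(Q)} .
$$

\smallskip
3) \emph{One range of distances.} Let $0\le s<s'$ and $N=2^{s'}$. Suppose that each $\psi_{\lambda,F}$ is also supported in the union of the sets $W(F^{(k)})$ with $2^s\le k<N$. We claim that
\begin{equation}\label{range}
\Sigma'\lesssim(s'-s)^{1/2}p\,|Q_0|,\qquad p=\min\big(\epsilon,\omega_T(A_s,A_{s'+2})\big).
\end{equation}
We only consider pairs $(\lambda,F)$ with $\psi_{\lambda,F}\ne0$. For these, $F^{(k)}\in\Q(\lambda,F)$ for some $2^s\le k<N$.

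Let $\mathcal S(\lambda,F)$ consist of the cubes $S$ at most $N$ generations below $F$ such that $\pi_\lambda S=F$ and $d\le\lambda$ on $[S,F]$. Fix $S$. If $S\in\mathcal S(\lambda,F)$ and $Q\in\Q(\lambda,F)$, then $S$ is $\lambda$-close to $Q$ and $[S,Q]$ contains two cubes of $\F_\lambda$. By Lemma \ref{close}, $S$ is not $\lambda/8$-close to $Q$. So $S$ and $Q$ determine $\lambda$, and hence $F$.

The functions $\psi_{\lambda,F}$ with $S\in\mathcal S(\lambda,F)$ therefore have disjoint supports. By \eqref{annulus}, these lie in $A_{s'+2}S\setminus(A_sS\cup3S)$. Thus $\osc(T\sum\pm\psi_{\lambda,F},S)\le p$ for every choice of signs. Squaring and averaging over the signs, we get
\begin{equation}\label{square}
\sum_{(\lambda,F):\,S\in\mathcal S(\lambda,F)}\osc(T\psi_{\lambda,F},S)^2\le p^2 .
\end{equation}

Consider first the cubes $R\in\mathcal R(\lambda,F)$ that are more than $N$ generations below $F$. Each lies in some $S\in\mathcal S(\lambda,F)$ with $S^{(N)}=F$. By \eqref{super}, \eqref{square} and the Cauchy-Schwarz inequality,
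$$
\sum_{R\subset S}|R|\osc(T\psi_{\lambda,F},R)\le p|S|.
$$
By Lemma \ref{counting} ii), these cubes contribute $O(p|Q_0|)$ to $\Sigma'$.

The contribution of the remaining cubes $R$ is at most
$$
\Big(\sum_{\lambda,F}\sum_R\frac{\lambda^4|R|}{C(R)}\Big)^{1/2}\Big(\sum_{\lambda,F}\sum_RC(R)|R|\osc(T\psi_{\lambda,F},R)^2\Big)^{1/2}.
$$
By Lemma \ref{variance}, the first double sum is $O(\sum_{\lambda,F}\lambda^2|F|)$. This is $O((s'-s)|Q_0|)$, by Lemma \ref{counting} i) applied with $2^{s+1},\dots,2^{s'}$. In the second, every $S$ occurring in $C(R)$ belongs to $\mathcal S(\lambda,F)$. By \eqref{super}, \eqref{square} and Lemma \ref{carleson}, it is at most
$$
\sum_{\lambda,F}\ \sum_{S\in\mathcal S(\lambda,F)}d_S^2|S|\osc(T\psi_{\lambda,F},S)^2\le p^2\sum_Sd_S^2|S|\lesssim p^2|Q_0| .
$$
This proves \eqref{range}.

\smallskip
4) \emph{Summation.} Write $\omega_i=\omega_T(A_{s_i},A_{s_{i+1}})$. Divide each integer interval $[s_i,s_{i+1})$ into $[s_i,s_{i+1}-2)$, which may be empty, and at most two intervals of length one. Split every $\psi_{\lambda,F}$ according to which of these intervals $[s,s')$ satisfies $2^s\le k<2^{s'}$, and apply \eqref{range}. For the first interval, $p\le\min(\epsilon,\omega_i)$. For the other two, $p\le\min(\epsilon,\omega_i+\omega_{i+1}+\omega_{i+2})$. Summing over $i$ gives $\Sigma'\lesssim\eta_T(\epsilon)|Q_0|$.
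\end{proof}

\subsection{Sufficiency of the hypotheses}
Let $\D_m(Q)$ be the partition of $Q$ into $m^n$ congruent cubes.

\begin{lemma}\label{vanish}
Suppose that $\omega_T(A),\omega_{T^*}(A)\to0$ and that {\rm (d)} holds. Then $\tau(Q)\to0$ as $Q\to\infty$ and, for each fixed $m$,
\begin{equation}\label{subdivide}
\kappa_T(Q)\le\Big(m^{-n}\sum_{S\in\D_m(Q)}\kappa_T(S)^2\Big)^{1/2}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The operators $T_Q$ have the same norm and the same function $\omega$ as $T$. Fix $\varphi\in C_c^\infty$ and a cube $S$. Since $T(1)\in\CMO$, we have $\osc(T_Q(1),S)\to0$. Splitting $\varphi-\varphi(c_S)$ into its parts on and off $AS$, we obtain
$$
\limsup_{Q\to\infty}\osc(T_Q\varphi,S)\le C_\varphi\big(\|T\|A^{1+n/2}\ell(S)+\omega_T(A)\big).
$$
Also $(T_Q\varphi)_S\to0$, by the weak compactness condition. Choosing $A$ large, and then cutting any fixed cube into small cubes $S$, we conclude that $T_Q\varphi\to0$ in $L^2_{\rm loc}$. By density this holds for all $\varphi\in L^2$, and it holds for $T^*$ as well. So the first term in $\tau(Q)$ tends to zero.

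Let $a$ be an atom on $Q$. Write $a=a'+\sum_Sa^S$, where $S\in\D_m(Q)$ and $a^S=(a-a_S)1_S$. Then $a'$ is an atom on $Q$ which, after rescaling, lies in a fixed finite-dimensional space. Hence $\int_{AQ}|T^*a'|\to0$ uniformly in $a$, for each $A$. The integral over $(AQ)^c$ is at most $\omega_T(A)$, so $\|T^*a'\|_1\to0$ uniformly.

Each $a^S$ is $|S|^{1/2}\|a^S\|_2$ times an atom on $S$, and $\sum_S\|a^S\|_2^2\le|Q|^{-1}$. The Cauchy-Schwarz inequality now gives \eqref{subdivide}. Since $mS\subset3Q$, it also gives
$$
\int_{(3Q)^c}|T^*a|\le\omega_T(m)+o(1).
$$
The same argument applies to $Ta$, and $m$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{essential}, (a) and (b) are equivalent. In view of Proposition \ref{necessity} and Lemma \ref{approx}, the four conditions are equivalent once we show that (d) implies $\kappa_T(Q)\to0$.

Fix $\epsilon>0$ and put $\eta=\eta_T(\epsilon)+\eta_{T^*}(\epsilon)$. By Lemma \ref{vanish}, $\tau\le\epsilon$ outside a compact family $\K$. Call $Q$ good if $3Q$ contains no cube of $\K$. Let $Q$ be good and $\|f\|_\infty\le1$. Proposition \ref{local} with $Q_0=3Q$ gives $\int_Q|T(f1_{3Q})|\lesssim\eta|Q|$, while $\osc(T(f1_{(3Q)^c}),Q)\le\epsilon$. So the $L^1$ mean oscillation of $Tf$ on $Q$ is $O(\eta)$. Its $L^4$ mean oscillation is bounded by a constant $C_T$, by the John-Nirenberg inequality. H\"older's inequality yields $\kappa_T(Q)\le C_T\eta^{1/3}$.

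The cubes of $\K$ lie in a fixed ball, and their side lengths are bounded below. So if $Q\to\infty$ through cubes that are not good, then $\ell(Q)\to\infty$. For fixed $m$, eventually all but at most $5^n$ cubes of $\D_m(Q)$ are good. By \eqref{subdivide},
$$
\limsup_{Q\to\infty}\kappa_T(Q)\le C_T(\eta^{1/3}+m^{-n/2}).
$$
We let $m\to\infty$ and $\epsilon\to0$.

We turn to the statement about $\BMO$. An extension to $\BMO$ annihilates constants, and its compactness implies (a). Conversely, assume (d) and $T(1)=0$. Let $\|f\|_{\BMO}\le1$, and let $a$ be an atom on $Q$. We have $|f_{A_sQ}-f_Q|\lesssim2^s$ and $|A_sQ|=2^{n2^s}|Q|$. So for $t\ge C_n$, the John-Nirenberg inequality gives
$$
\big\|(f-f_Q)1_{\{|f-f_Q|>t2^s\}}\big\|_{L^2(A_sQ)}\lesssim e^{-ct2^s}|Q|^{1/2}.
$$
Splitting $\R^n$ into $A_0Q$ and the annuli $A_sQ\setminus A_{s-1}Q$, we find that $\int|f-f_Q||T^*a|$ is at most a constant times
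$$
t\kappa_T(Q)+t\sum_{s\ge1}2^s\min\big(\kappa_T(Q),\omega_T(A_{s-1},A_s)\big)+\|T\|e^{-ct}.
$$
Since $\int T^*a=0$, the formula $\langle Tf,a\rangle=\langle f,T^*a\rangle$ defines a bounded extension to $\BMO$. Letting $Q\to\infty$ and then $t\to\infty$, we see that $\osc(Tf,Q)\to0$ uniformly in $f$. By Lemma \ref{approx}, the extension is compact into $\CMO$.
\end{proof}

\section{Failure of compactness at the threshold}
In this section we prove Theorem \ref{sharp}. We superpose operators which average lacunary frequencies over blocks of length $2^s$, with weights $\theta_s$. These operators have common eigenfunctions, on which the weights add up in $\ell^1$. Off the diagonal, they only add up in $\ell^2$.

\smallskip
\emph{The weights.} For $l\ge0$, let $p_l=\min(\phi(A_{2^{l+3}}),2^{-l/2})$ and $b_l=p_l-p_{l+1}$. Since \eqref{threshold} fails, $\sum2^{l/2}p_l=\infty$. Since $p_l=\sum_{l'\ge l}b_{l'}$, also $\sum2^{l/2}b_l=\infty$. Put $\theta_s=2^{-l/2}b_l$ for $2^l\le s<2^{l+1}$. Then $0\le\theta_s\le1$, $\sum_s\theta_s=\infty$, and
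\begin{equation}\label{weights}
\Big(\sum_{s\ge\sigma}\theta_s^2\Big)^{1/2}\le p_l\le\phi(A_{\sigma+3})\qquad(2^l\le\sigma<2^{l+1}).
\end{equation}

Divide the positive integers into consecutive finite intervals $I_i$ with $\Theta_i=\sum_{s\in I_i}\theta_s\in[1,2]$. Let $\sigma_i=\max I_i$ and $G_i=[2^{\sigma_i},2^{\sigma_i+1})\cap\mathbb Z$. For each $s\in I_i$, cut $G_i$ into \emph{blocks} $B$ of $2^s$ consecutive integers, and put $\theta_B=\theta_s$. Every integer $m$ lies in at most one block of each length, and $\sum_{B\ni m}\theta_B\le2$.

\smallskip
\emph{The operator.} Let $\varphi$ be a real even Schwartz function whose transform $\hat\varphi(\xi)=\int\varphi(x)e^{-ix\cdot\xi}dx$ satisfies $1_{\{|\xi|\le1/8\}}\le\hat\varphi\le1_{\{|\xi|\le1/4\}}$. Put $e_m(x)=e^{i4^mx_1}$. For a block $B$ with $\beta=\min B$, let
$$
u_B=|B|^{-1/2}\sum_{m\in B}e_m,\qquad\varphi_B(x)=4^{n\beta}\varphi(4^\beta x).
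$$
We define
$$
Vf=\sum_B\theta_B\,u_B\cdot\big(\varphi_B*(\overline{u_B}f)\big),\qquad Tf=\varphi\,V(\varphi f).
$$

The balls $D_m$ with centre $4^m\mathbf e$ and radius $4^{m-1}$ are disjoint. Let $\Pi_m$ be the corresponding Fourier projections. Then $V=\sum_{m,m'}\Pi_mV\Pi_{m'}$, and
$$
\|\Pi_mV\Pi_{m'}\|\le M_{mm'}:=\sum_{B\ni m,m'}\theta_B/|B| .
$$
The matrix $M$ is symmetric, with row sums at most $2$. So $V$ and $T$ are bounded, and they are self-adjoint. In particular $T^*f=\overline{T\bar f}$ and $\omega_{T^*}=\omega_T$.

\smallskip
\emph{Off-diagonal decay.} For every cube $Q$,
\begin{equation}\label{lacunary}
\frac1{|Q|}\int_Q\Big|\sum_{m:\,4^m\ell(Q)\ge1}\alpha_me_m\Big|^2\lesssim\sum_m|\alpha_m|^2,
\end{equation}
because $|(e_m\overline{e_{m'}})_Q|\lesssim4^{-|m-m'|}$ for these frequencies.

Let $A\ge2$ and $\ell=\ell(Q)$, and let $f$ be compactly supported with $|f|\le1_{(AQ)^c}$. We have $Tf=\sum_B\theta_Bw_Bu_B$, where $w_B=\varphi\cdot(\varphi_B*(\overline{u_B}\varphi f))$. By \eqref{lacunary}, the averages of $|u_B|$ over cubes of side $4^{-\beta}$ are uniformly bounded. Therefore
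$$
|w_B|\lesssim(1+A4^\beta\ell)^{-1},\qquad|\nabla w_B|\lesssim4^\beta\qquad\text{on }Q.
$$
Write $u_B=u_B'+u_B''$, where $u'_B$ contains the terms with $4^m\ell<1$. Since $|\nabla(w_Be_m)|\lesssim4^m$ for $m\in B$,
\begin{equation}\label{low}
\osc(w_Bu'_B,Q)\lesssim|B|^{-1/2}\min(1,4^{\max B}\ell).
\end{equation}
We estimate the contributions to $\osc(Tf,Q)$ of three kinds of blocks.

1) Let $4^\beta\ell\ge A^{-1/2}$. Then $u_B'$ has $O(\log A)$ terms, so the $L^2$ average of $u_B$ on $Q$ is $O(\log A)$. The blocks with a given $\beta$ have total weight at most $2$. Summing the bound for $w_B$ over $\beta$, we get $O(A^{-1/2}\log A)$.

2) Let $4^\beta\ell<A^{-1/2}$ and $4^{\max B}\ell<A^{-1/4}$. Then $u_B''=0$. Summing \eqref{low} over $\max B$, we get $O(A^{-1/4})$.

3) All remaining blocks contain the least $m$ with $4^m\ell\ge A^{-1/2}$. So there is at most one, $B_s$, of each length $2^s$. They satisfy $4^{2^s}>A^{1/4}$, so $s\ge\sigma$, where $\sigma$ is the least positive integer with $A<A_{\sigma+3}$. By \eqref{low}, the parts $u_B'$ contribute $O(\sum_{s\ge\sigma}\theta_s2^{-s/2})$. In the parts $u_B''$ we replace $w_B$ by $w_B(c_Q)$, with total error $O(A^{-1/2})$. By \eqref{lacunary}, the square of what is left is bounded by a constant times
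$$
\Big\|\sum_s\theta_s2^{-s/2}1_{B_s}\Big\|_{\ell^2}^2\le\sum_{s,s'\ge\sigma}\theta_s\theta_{s'}2^{-|s-s'|/2}\lesssim\sum_{s\ge\sigma}\theta_s^2 .
$$

Altogether, by \eqref{weights},
$$
\omega_T(A)\lesssim A^{-1/4}+\Big(\sum_{s\ge\sigma}\theta_s^2\Big)^{1/2}\lesssim\phi(A),
$$
and the middle expression tends to zero. On $[1,2]$, the function $\omega_T$ is bounded and $\phi$ is bounded below. So a small positive multiple of $T$ satisfies $\omega_T\le\phi$. The remaining properties are not affected by this factor.

\smallskip
\emph{The $T(1)$ conditions.} Since $\hat\varphi$ vanishes on every $D_m$ that occurs in $V$, we have $V\varphi=0$. Hence $T(1)=T^*(1)=0$.

Next, let $\hat\psi\in C_c^\infty(\R^n\setminus\{0\})$. If $Q\to\infty$ with $\ell(Q)$ bounded below, then $\|\varphi\,U_Q\psi\|_2\to0$. If $\ell(Q)\to0$, the spectrum of $\varphi\,U_Q\psi$ meets a bounded number of the balls $D_m$, and their indices tend to infinity. Moreover,
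$$
\|V\Pi_m\|^2\le\sum_{m'}M_{m'm}^2\le2M_{mm}\longrightarrow0,
$$
because the shortest blocks in $G_i$ have length $2^{\min I_i}\to\infty$. In both cases $\|TU_Q\psi\|_2\to0$. Such $\psi$ are dense in $L^2$, so $T$ satisfies the weak compactness condition.

\smallskip
\emph{Failure of compactness.} The functions $f_i=\varphi u_{G_i}$ are orthogonal, with norm $\|\varphi\|_2$. The spectrum of $\varphi^2$ lies in $\{|\xi|\le1/2\}$. So for $m\in G_i$ and $m'\in B$, the convolution $\varphi_B*(\overline{e_{m'}}e_m\varphi^2)$ equals $\varphi^2$ if $m=m'$, and vanishes otherwise. It follows that $V(\varphi f_i)=\Theta_i\varphi f_i$, and
$$
\int Tf_i\,\overline{f_i}=\Theta_i\|\varphi^2u_{G_i}\|_2^2\ge\|\varphi^2\|_2^2>0 .
$$
Thus (c) fails. By Proposition \ref{necessity}, (a) fails, and by Theorem \ref{essential} ii), so does (b). This proves Theorem \ref{sharp}. \qed

\end{document}
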